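\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\wX}{\widehat{X}}
\newcommand{\wY}{\widehat{Y}}
\newcommand{\wZ}{\widehat{Z}}
\newcommand{\wW}{\widehat{W}}
\newcommand{\wR}{\widehat{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Mixing and weak mixing of Heisenberg translation flows]{Relative mixing and relative weak mixing of Heisenberg translation flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
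The main theorem of Arana--Herrera, Athreya, and Forni on Heisenberg translation flows asserts that all of these flows are relatively mixing. We show that this is false in every genus at least two, both for explicit square-tiled surfaces and for almost every surface. We then give short proofs of what remains true, starting from one commutation identity. Every Heisenberg translation flow is relatively weakly mixing, which is enough to lift minimality, ergodicity, unique ergodicity, and weak mixing from the base. Correlations decay up to an error proportional to the total cone angle, and on tori the original theorem holds with all of its rates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation.}
Straight line flows on a translation surface lift, by parallel transport, to any circle bundle whose curvature is a nonzero multiple of the area form. Over a torus the lifts are Heisenberg nilflows. Arana--Herrera, Athreya, and Forni \cite{AAF} introduced them in arbitrary genus under the name of \textit{Heisenberg translation flows}. The main theorem of that work, \cite[Theorems 1.1 and 3.7]{AAF}, states that these flows are \textit{relatively mixing}: correlations of functions with zero mean along the fibers tend to zero. It also gives the rate $|t|^{-\alpha}$ for functions with $\alpha$ derivatives.

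Our aim was a simpler proof of this theorem. \textbf{We do not prove it at full strength, because it is false in higher genus.} We disprove it and prove corrected statements in its place.\\

\paragraph*{\bf Cone points} The argument of \cite{AAF} follows the shearing method of Marcus \cite{Marcus}: a transverse segment, pushed by the flow for time $t$, is stretched along the fibers at a rate proportional to $t$. In higher genus the cone points also cut the segment into a number of pieces proportional to $t$. A typical piece therefore acquires only a bounded amount of shear. This is enough to exclude eigenfunctions, but not to give mixing. Remark \ref{rem:gap} identifies the step of \cite{AAF} where the cuts are lost.\\

\paragraph*{\bf Main results} We establish the following:
\begin{enumerate}
\item \textit{Failure of relative mixing}, in every genus at least two; see Theorem \ref{theo:main_false}.
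\item \textit{Relative weak mixing}, on every surface and in every direction; see Theorem \ref{theo:main_weak}.
\item \textit{Decay of correlations}, up to a sharp error term which vanishes on tori; see Theorem \ref{theo:main_decay}.
\end{enumerate}

\subsection{Failure of relative mixing.} For precise versions of the next result see Theorems \ref{theo:explicit} and \ref{theo:generic}. The first of these takes less than a page and can be read directly after \S\ref{sec:bundles}.

\begin{theorem}\label{theo:main_false}
In every genus at least two there is a square-tiled surface with a Heisenberg circle bundle on which no lift of a flow of irrational slope is relatively mixing. Moreover, for almost every surface in any stratum of genus at least two, no lift of the vertical flow to any Heisenberg circle bundle is relatively mixing.
\end{theorem}

The explicit examples also contradict the absolute continuity of the spectrum in \cite[Theorem 4.6]{AAF} and the decay of correlations of wave functions in \cite[Corollary 6.3]{AAF}. They have as a factor a skew product over a rotation whose cocycle is linear with one non-integer jump. Iwanik, Lema\'nczyk, and Mauduit \cite{ILM} showed that such cocycles are not mixing and have singular continuous spectrum; see also \cite{Iwanik}. Our correlation estimate for these examples is an elementary case of their result. What we add is that the jump can be absorbed by a cone point, so that the bundle is smooth. The generic statement is in the spirit of Katok's theorem that translation flows do not mix \cite{Katok80}.

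\subsection{Relative weak mixing.} The qualitative statement becomes true if limits are replaced by Ces\`aro limits; see Theorem \ref{theo:weak}.

\begin{theorem}\label{theo:main_weak}
Every eigenfunction of a Heisenberg translation flow is constant along fibers.
\end{theorem}

This recovers the main application in \cite{AAF}, its Corollaries 1.2 and 3.9.

\begin{corollary}\label{cor:lift}
Each of minimality, ergodicity, unique ergodicity, and weak mixing passes from a translation flow to its lifts to Heisenberg circle bundles.
\end{corollary}

The principle that a nonzero slope rules out eigenfunctions is due to von Neumann \cite{vN} for special flows over rotations, and was extended to ergodic interval exchanges by Katok \cite{Katok01}. For related results on skew products see \cite{ILM,CF,BTW}. Our proof uses no cross section, no towers, and no assumption on the base flow.

\subsection{Decay of correlations.} The quantitative statement survives in the following form; see Theorems \ref{theo:decay} and \ref{theo:tori}.

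\begin{theorem}\label{theo:main_decay}
On the $n$-th Fourier mode of the fibers, $n\neq0$, correlations of smooth functions are $O(|nt|^{-1})+O(D|n|^{-1})$, where $2\pi D$ is the total angle at the cone points. On a torus, \cite[Theorem 3.7]{AAF} holds in full.
\end{theorem}

The statement for tori is classical. We obtain it by differentiating one identity, an instance of the commutator method of Richard and Tiedra de Aldecoa \cite{RT}. This replaces the averaging over segments, the differential equation, and the two integrations by parts of \cite{AAF}.\\

\paragraph*{\bf Organization} In \S\ref{sec:bundles} we fix conventions and build the square-tiled examples. In \S\ref{sec:flows} we prove the commutation identity and derive the positive results. In \S\ref{sec:failure} we prove Theorem \ref{theo:main_false}.

\section{Heisenberg translation bundles}\label{sec:bundles}

\subsection{Conventions.}\label{sec:conventions}
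Let $(M,\omega)$ be a compact translation surface with area form $\eta$, and let $\Sigma$ be the set of zeroes of $\omega$. Denote by $X$ and $Y$ the unit horizontal and vertical vector fields on $M\setminus\Sigma$. Let $2\pi D$ be the sum of the cone angles at the points of $\Sigma$. Thus $D$ trajectories enter $\Sigma$ in each direction, and $D=0$ exactly when $M$ is a torus.

\begin{definition}
Let $\kappa>0$. A \textit{Heisenberg circle bundle} is a principal $\R/\Z$-bundle $C\to M$ with a smooth connection form $\vartheta$ such that $d\vartheta$ is the pullback of $-\kappa\eta$.
\end{definition}

These are the bundles of \cite[Definition 2.1]{AAF}, with $\kappa=(2\pi\hbar)^{-1}$. The normalization plays no role: rescaling $\omega$ changes $\kappa$ and only changes the speed of the flows. If $\wX,\wY$ are the lifts of $X,Y$ annihilated by $\vartheta$, and $\wR$ generates the circle action, then away from the fibers over $\Sigma$,
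\begin{equation}\label{eq:heis}
[\wX,\wY]=\kappa\wR,\qquad [\wX,\wR]=[\wY,\wR]=0.
\end{equation}
A \textit{Heisenberg translation flow} is the flow $\Phi^{\wW}$ of a vector field
\[
\wW=a\wX+b\wY+c\wR,\qquad (a,b)\neq(0,0).
\]
It covers the flow $\phi^W$ of $W=aX+bY$ and is defined for all time off a null set. It preserves the measure $\mu$ which projects to $\eta$ and gives each fiber its Haar probability measure.\\

\paragraph*{\bf Fourier modes} Unlabeled norms and inner products are those of $L^2(C,\mu)$. Set
\[
E_n:=\{f\in L^2(C): f\circ\Phi^{\wR}_r=e^{2\pi inr}f\text{ for all }r\},\qquad L^2_*(C):=\bigoplus_{n\neq0}E_n.
\]
The unitary operators $U_tf:=f\circ\Phi^{\wW}_t$ preserve every $E_n$. The flow is \textit{relatively mixing} if $\langle U_tf,g\rangle\to0$ as $|t|\to\infty$ for all $f\in L^2_*(C)$ and $g\in L^2(C)$. As in \cite{AAF}, the space $H^{\alpha,0}_\omega(C)$ consists of the functions with $\wY^j\wX^if\in L^2(C)$ for $i+j\le\alpha$.

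\subsection{Square-tiled examples.}\label{sec:example}
Fix an odd integer $N\ge3$ and set $\kappa:=1/N$. Take unit squares $S_j$, $j\in\Z/N\Z$. Glue the right side of $S_j$ to the left side of $S_{j+1}$ and the top of $S_j$ to the bottom of $S_{-j}$. Call the resulting surface $M_N$.

A full turn around the lower left corner of $S_j$ visits $S_{j-1}$, $S_{1-j}$, $S_{2-j}$ and ends in $S_{j-2}$. Since $N$ is odd, $M_N$ has a single vertex, of angle $2\pi N$. So $D=N$, and Euler's formula gives genus $(N+1)/2$.

On each $S_j\times\R/\Z$, with coordinates $(x,y,\rho)$, set
\begin{equation}\label{eq:model}
\vartheta:=d\rho+\kappa y\,dx,\qquad\text{so that}\qquad \wX=\partial_x-\kappa y\,\partial_\rho,\quad \wY=\partial_y,\quad \wR=\partial_\rho.
\end{equation}
Away from the vertex, glue these pieces over the identified sides by
\begin{equation}\label{eq:glue}
(1,y,\rho)\sim(0,y,\rho),\qquad (x,1,\rho)\sim(x,0,\rho+\kappa x).
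\end{equation}

\begin{proposition}\label{prop:bundle}
This bundle extends over the vertex to a Heisenberg circle bundle $C_N\to M_N$.
\end{proposition}

\begin{proof}
The maps $(x,y,\rho)\mapsto(x-1,y,\rho)$ and $(x,y,\rho)\mapsto(x,y-1,\rho+\kappa x)$ preserve $\vartheta$, and $d\vartheta=-\kappa\,dx\wedge dy$. So we have a connection with the required curvature off the vertex.

A small counterclockwise loop around the vertex crosses horizontal sides $N$ times downwards near $x=1$, and $N$ times upwards near $x=0$. By \eqref{eq:glue}, as the loop shrinks its holonomy tends to $-N\kappa=-1$, which is $0$ in $\R/\Z$.

The form $\eta$ is smooth on $M_N$, so it has a smooth primitive $\xi$ on a disk around the vertex. Over the punctured disk, our bundle differs by a flat bundle from the trivial bundle with connection $d\rho-\kappa\xi$. The holonomy of this flat bundle can be computed on arbitrarily small loops, and is therefore trivial. Hence the two bundles with connection are isomorphic over the punctured disk, and we use the trivial one to fill in the vertex.
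\end{proof}

\section{Heisenberg translation flows}\label{sec:flows}

In this section $C\to M$ and $\wW$ are arbitrary. We integrate the relations \eqref{eq:heis} and read off the positive results from the outcome.

\subsection{Heisenberg relations.}
Set $\wZ:=\wY/a$ if $a\neq0$ and $\wZ:=-\wX/b$ otherwise, and let $Z$ be its projection to $M$. Then
\[
[\wW,\wZ]=\kappa\wR,\qquad \eta(W,Z)=1.
\]
The operators $V_sf:=f\circ\Phi^{\wZ}_s$ form a strongly continuous unitary group preserving every $E_n$. If $\wZ f\in L^2(C)$, then integration along almost every trajectory gives
\begin{equation}\label{eq:ftc}
V_sf-f=\int_0^sV_\sigma\wZ f\,d\sigma.
\end{equation}

Near a cone point, commuting vector fields need not have commuting flows; this is Nelson's example \cite{Nelson}. The next lemma bounds the set where commutation fails. Let $B_{s,t}$ be the set of $m\in M$ for which the parallelogram
\[
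(\sigma,\tau)\mapsto\phi^W_\tau\phi^Z_\sigma(m),\qquad \text{$\sigma$ between $0$ and $s$,\quad $\tau$ between $0$ and $t$,}
\]
runs into $\Sigma$.

\begin{lemma}\label{lem:weyl}
We have $\eta(B_{s,t})\le D|st|$. For every $z\in C$ not lying over $B_{s,t}$,
\begin{equation}\label{eq:weyl}
\Phi^{\wZ}_s\Phi^{\wW}_t(z)=\Phi^{\wR}_{\kappa st}\Phi^{\wW}_t\Phi^{\wZ}_s(z).
\end{equation}
\end{lemma}

\begin{proof}
The points whose $W$-trajectory reaches $\Sigma$ within time $t$ form $D$ segments, each of duration at most $|t|$. Up to a null set, $B_{s,t}$ is obtained by sweeping these segments along $-Z$ for time $s$. Since $\eta(W,Z)=1$, each segment sweeps out area at most $|st|$.

If $z$ is not over $B_{s,t}$, the curve $\sigma\mapsto\Phi^{\wW}_t\Phi^{\wZ}_\sigma(z)$ is smooth for $\sigma$ between $0$ and $s$. By the commutation relations its velocity is $d\Phi^{\wW}_t(\wZ)=\wZ-\kappa t\wR$. It starts at $\Phi^{\wW}_t(z)$, so it ends at $\Phi^{\wR}_{-\kappa st}\Phi^{\wZ}_s\Phi^{\wW}_t(z)$.
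\end{proof}

Let $f\in E_n$ and $\zeta:=e^{2\pi in\kappa st}$. By \eqref{eq:weyl}, $U_tV_sf=\zeta V_sU_tf$ off the fibers over $B_{s,t}$. Equivalently, off those fibers,
\begin{equation}\label{eq:key}
(1-\zeta)\,U_tf=U_t(f-V_sf)+\zeta\,(V_sU_tf-U_tf).
\end{equation}

\subsection{Relative weak mixing.}

\begin{theorem}\label{theo:weak}
The flow $\Phi^{\wW}$ has no nonzero eigenfunction in $L^2_*(C)$. Consequently, for all $f\in L^2_*(C)$ and $g\in L^2(C)$,
\[
\lim_{T\to\infty}\frac1T\int_0^T|\langle U_tf,g\rangle|^2\,dt=0.
\]
\end{theorem}

\begin{proof}
Otherwise, projecting to a Fourier mode, we find $n\neq0$ and $f\in E_n$ with $\|f\|=1$ and $U_tf=e^{i\lambda t}f$. Fix $\varepsilon>0$ so small that $\zeta:=e^{2\pi in\kappa\varepsilon}\neq1$ and that $|f|^2$ has integral at most $3/4$ over every set of measure at most $D\varepsilon$. Given $s>0$, put $t:=\varepsilon/s$ and take $L^2$ norms in \eqref{eq:key} off the fibers over $B_{s,t}$. This gives
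\[
\tfrac12|1-\zeta|\le2\|V_sf-f\|,
\]
which is absurd as $s\to0$. So the spectral measures on $L^2_*(C)$ have no atoms, and the limit follows from Wiener's lemma.
\end{proof}

\subsection{Decay of correlations.}

\begin{theorem}\label{theo:decay}
Let $n\neq0$ and let $f,g\in E_n$ be bounded, with $\wZ f,\wZ g\in L^2(C)$. Then, for $t\neq0$,
\begin{equation}\label{eq:decay}
|\langle U_tf,g\rangle|\le\frac{\|\wZ f\|\,\|g\|+\|f\|\,\|\wZ g\|}{2\pi\kappa|nt|}+\frac{D}{\pi\kappa|n|}\|f\|_\infty\|g\|_\infty.
\end{equation}
Without the assumption on derivatives, the last term still bounds $\limsup_{|t|\to\infty}|\langle U_tf,g\rangle|$.
\end{theorem}

\begin{proof}
Over $B_{s,t}$ the two sides of \eqref{eq:key} differ by $U_tV_sf-\zeta V_sU_tf$, which is bounded by $2\|f\|_\infty$. Pairing with $g$ we get
\begin{equation}\label{eq:pair}
|1-\zeta|\,|\langle U_tf,g\rangle|\le\|V_sf-f\|\,\|g\|+\|f\|\,\|V_sg-g\|+2D|st|\,\|f\|_\infty\|g\|_\infty.
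\end{equation}
For \eqref{eq:decay}, divide by $|s|$, use \eqref{eq:ftc}, and let $s\to0$. For the second assertion, put $s=\varepsilon/t$, let $|t|\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{theo:tori}
If $M$ is a torus, then $\Phi^{\wW}$ is relatively mixing. For every integer $\alpha\ge1$ there is $K_\alpha=K_\alpha(\kappa,a,b)$ such that, for all $f\in L^2_*(C)\cap H^{\alpha,0}_\omega(C)$, $g\in H^{\alpha,0}_\omega(C)$, and $t\in\R$,
\[
|\langle U_tf,g\rangle|\le K_\alpha(1+|t|)^{-\alpha}\|f\|_{H^{\alpha,0}_\omega(C)}\|g\|_{H^{\alpha,0}_\omega(C)}.
\]
In particular, these correlations are square integrable.
\end{theorem}

\begin{proof}
Let $f_n,g_n$ be the components of $f,g$ in $E_n$. As $B_{s,t}$ is empty,
\[
e^{2\pi in\kappa st}\langle U_tf_n,g_n\rangle=\langle U_tV_sf_n,V_sg_n\rangle.
\]
Differentiate $\alpha$ times at $s=0$, using \eqref{eq:ftc}:
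\[
(2\pi in\kappa t)^\alpha\langle U_tf_n,g_n\rangle=\sum_{j=0}^\alpha\binom{\alpha}{j}\big\langle U_t\wZ^jf_n,\wZ^{\alpha-j}g_n\big\rangle.
\]
The field $\wZ$ is a multiple of $\wX$ or of $\wY$ and commutes with the projections to the $E_n$. Summing over $n\neq0$ with the Cauchy--Schwarz inequality gives the bound for $|t|\ge1$, and for $|t|\le1$ it is trivial. Relative mixing follows by density.
\end{proof}

\begin{remark}\label{rem:periodic}
Relative mixing also holds if $M$ decomposes into cylinders parallel to $W$. Let $f\in E_n$, $n\neq0$, vanish near the boundaries of the cylinders; such $f$ are dense in $E_n$. The flow $\phi^W$ preserves the distance to these boundaries. So, for $|s|$ below a threshold independent of $t$, both $U_tV_sf$ and $V_sU_tf$ vanish almost everywhere over $B_{s,t}$. Then \eqref{eq:pair} holds for all $g\in E_n$ without its last term, and we take $s=1/(2n\kappa t)$.
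\end{remark}

\begin{remark}\label{rem:gap}
The proof in \cite{AAF} treats its equation (3.6) as a differential equation for $s\mapsto g(\Phi^{\wW}_t\Phi^{\wY}_s(z))$ on a whole interval $[0,\delta]$. Even for smooth $g$, this function in general jumps whenever the segment crosses a trajectory that reaches $\Sigma$ within time $t$. On average there are of the order of $D\delta|t|$ crossings, and each adds a boundary term of order $1/|t|$ to \cite[(3.7)]{AAF}. These omitted terms correspond to the last term of \eqref{eq:decay}, which cannot be removed; see Remark \ref{rem:sharp}.
\end{remark}

\subsection{Applications.}
Since the flows are singular, we call them \textit{minimal} if every infinite forward trajectory is dense. Invariant measures are understood to be carried by complete trajectories.

\begin{proof}[Proof of Corollary \ref{cor:lift}]
By Theorem \ref{theo:weak}, all eigenfunctions of $\Phi^{\wW}$, including invariant functions, come from $M$. This settles ergodicity and weak mixing.

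For unique ergodicity we use Furstenberg's argument \cite{Fu}. Normalize $\mu$ to have mass one and let $\nu$ be an invariant probability measure on $C$. Then $\nu$ and $\mu$ have the same projection to $M$, so $\int_0^1(\Phi^{\wR}_r)_*\nu\,dr=\mu$. The measure $\mu$ is ergodic, hence extremal. So $(\Phi^{\wR}_r)_*\nu=\mu$ for almost every $r$, and $\nu=\mu$.

Suppose $\phi^W$ is minimal, and let $O$ be a nonempty open set disjoint from the singular fibers. The union $S$ of the trajectories meeting $O$ is open and invariant, and by minimality it meets almost every fiber. Its indicator function lies in $E_0$ by Theorem \ref{theo:weak}, so $S$ has full measure. Letting $O$ run over a countable base, we find a point $z_0$ with a complete dense trajectory. Every point in the fiber of $z_0$ has the same property.

Now let $K$ be the limit set of an infinite forward trajectory. It is compact and projects onto $M$, so it contains a point $z_1$ in the fiber of $z_0$. Each $\Phi^{\wW}_t$ is continuous near $z_1$, so $K$ contains the trajectory of $z_1$. Hence $K=C$.
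\end{proof}

\section{Failure of relative mixing}\label{sec:failure}

\subsection{Affine skew products.}
Consider the bundle $C_N\to M_N$ of \S\ref{sec:example}, for which $\kappa=1/N$. After a constant change of speed, every lift of a flow of irrational slope is generated by
\[
\wW=a\wX+\wY+c\wR,\qquad a\notin\mathbb{Q}.
\]
For $n\neq0$ define $f_n\in E_n$ by $f_n(x,y,\rho):=e^{2\pi in\rho}$ over the interior of every square. Then $\|f_n\|^2=N$.

\begin{theorem}\label{theo:explicit}
If $p/q$ is a reduced fraction with $q\ge1$ and $|a-p/q|<q^{-2}$, then
\begin{equation}\label{eq:lower}
|\langle U_qf_n,f_n\rangle|\ge N\,|\sin(\pi n\kappa)|\left(\frac1{\pi\kappa|n|}-q^2\Big|a-\frac pq\Big|\right).
\end{equation}
In particular, $|\langle U_qf_1,f_1\rangle|\ge\frac13\|f_1\|^2$ for infinitely many $q$, and $\Phi^{\wW}$ is not relatively mixing.
\end{theorem}

\begin{proof}
Write $\{\cdot\}$ for the fractional part. By \eqref{eq:model}, inside a square the flow satisfies
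\[
\dot x=a,\qquad \dot y=1,\qquad \dot\rho=c-\kappa ay.
\]
In unit time the trajectory of $(x,y,\rho)$ crosses one horizontal side, at abscissa $\{x+a(1-y)\}$. By \eqref{eq:glue}, whichever squares it visits, the time one map acts on the coordinates by
\[
(x,y,\rho)\mapsto\big(\{x+a\},\ y,\ \rho+c-\kappa a/2+\kappa\{x+a(1-y)\}\big).
\]
Iterating $q$ times and translating the variable $x$, we obtain
\begin{equation}\label{eq:corr}
|\langle U_qf_n,f_n\rangle|=N\left|\int_0^1e^{2\pi in\kappa F(x)}\,dx\right|,\qquad F(x):=\sum_{j=0}^{q-1}\{x+ja\}.
\end{equation}

Put $\delta:=a-p/q$. The difference $\{x+ja\}-\{x+jp/q\}-j\delta$ equals $\pm1$ on a set of measure $j|\delta|$ and vanishes elsewhere. Also $\sum_{j<q}\{x+jp/q\}=\{qx\}+(q-1)/2$. Therefore
\[
F(x)=\text{constant}+\{qx\}+k(x),\qquad k(x)\in\Z,\qquad\int_0^1|k(x)|\,dx\le\frac{q^2|\delta|}2.
\]
Now \eqref{eq:lower} follows from \eqref{eq:corr} and
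\[
\left|\int_0^1e^{2\pi in\kappa\{qx\}}\,dx\right|=\frac{|\sin(\pi n\kappa)|}{\pi\kappa|n|},\qquad |e^{2\pi in\kappa k}-1|\le2|k|\,|\sin(\pi n\kappa)|.
\]

By Hurwitz's theorem, infinitely many reduced fractions satisfy $q^2|\delta|<1/2$. The function $\sin(\pi\kappa)/(\pi\kappa)-\frac12\sin(\pi\kappa)$ decreases on $(0,1/3]$. So for these fractions
\[
\frac{|\langle U_qf_1,f_1\rangle|}{\|f_1\|^2}\ge\frac{\sqrt3}2\left(\frac3\pi-\frac12\right)>\frac13.\qedhere
\]
\end{proof}

\begin{remark}
The discontinuities of $f_1$ are irrelevant. The lower bound persists, with $1/4$ in place of $1/3$, for every $f\in E_1$ close enough to $f_1$ in $L^2$. We may take $f$ smooth and supported away from the singular fiber. So none of the rates in \cite[Theorem 3.7]{AAF} holds. By the Riemann--Lebesgue lemma, the spectrum on $E_{\pm1}$ is not purely absolutely continuous. Together with Remark \ref{rem:periodic}, the theorem shows that a flow on $C_N$ is relatively mixing exactly when its direction is rational.
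\end{remark}

\begin{remark}\label{rem:sharp}
Suppose $a$ has unbounded partial quotients and take $n=(N-1)/2$. Then \eqref{eq:lower} and Theorem \ref{theo:decay} give
\[
\cos\Big(\frac{\pi}{2N}\Big)\frac{D}{\pi\kappa n}\le\limsup_{t\to\infty}|\langle U_tf_n,f_n\rangle|\le\frac{D}{\pi\kappa n}.
\]
Letting $N\to\infty$, we see that the constant $1/\pi$ in the last term of \eqref{eq:decay} is optimal.
\end{remark}

\subsection{Generic surfaces.}
We now show that the failure is typical. Fix $\kappa,A>0$ with $\kappa A\in\Z$, which is Weil's condition for the existence of Heisenberg circle bundles in area $A$. Let $\mathcal H$ be a connected component of a stratum of surfaces of area $A$ and genus at least two. We use two known results.
\begin{itemize}
\item For almost every $M\in\mathcal H$ with respect to the Masur--Veech measure, the forward orbit of $M$ under the Teichm\"uller flow $\mathcal T_\tau:=\operatorname{diag}(e^\tau,e^{-\tau})$ is dense in $\mathcal H$ \cite{Masur,Veech82,Veech86}.
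\item The component $\mathcal H$ contains a surface made of a single horizontal cylinder \cite{Zorich}.
\end{itemize}

\begin{lemma}\label{lem:model}
There are an integer $n\ge1$ and a surface $M_0\in\mathcal H$ made of vertical cylinders, of circumferences $h_1,\dots,h_r$ and widths $w_1,\dots,w_r$, such that $n\kappa h_1w_j$ is an integer for $j\ge2$ but not for $j=1$.
\end{lemma}

\begin{proof}
Start with a single horizontal cylinder and ignore the area for the moment. Each horizontal saddle connection appears once on its top and once on its bottom. So we can deform the surface until the height and all horizontal saddle connections have length one, and one saddle connection lies directly above its own copy.

The result is a row of unit squares whose tops are glued to the bottoms by a permutation with a fixed point. This permutation is not the identity, since the surface is not a torus. Its cycles give vertical cylinders, which we order so that $h_1>h_2=1$. Their widths can be changed freely within the component.

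Choose $m_2,\dots,m_r\in\{1,2\}$ so that $\gamma:=\sum_{j\ge2}m_jh_j/h_1\notin\Z$, and choose $n>\gamma/(\kappa A)$. Define the widths by $n\kappa h_1w_j=m_j$ for $j\ge2$ and $n\kappa h_1w_1=n\kappa A-\gamma$. The total area is then $A$.
\end{proof}

\begin{theorem}\label{theo:generic}
Suppose $\mathcal T_{\tau_k}M\to M_0$ for some sequence $\tau_k\to\infty$, as is the case for almost every $M\in\mathcal H$. Then, for every Heisenberg circle bundle $C\to M$ with parameter $\kappa$ and every $c\in\R$, the flow of $\wW=\wY+c\wR$ is not relatively mixing.
\end{theorem}

\begin{proof}
We suppress the index $k$; all error terms are uniform as $k\to\infty$. Cylinders persist under small deformations. So $M$ contains disjoint cylinders $Q_1,\dots,Q_r$, covering all but $o(1)$ of its area, with core vectors and horizontal widths
\[
\big(o(e^{-\tau}),\ e^\tau(h_j+o(1))\big)\qquad\text{and}\qquad e^{-\tau}(w_j+o(1)).
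\]
Let $t$ be the vertical component of the core vector of $Q_1$, so that $t\to\infty$. In time $t$ the vertical flow drifts across $Q_j$ by $o(e^{-\tau})$. Trimming area $o(1)$ from both sides of $Q_j$, we obtain a cylinder $Q_j'$ whose vertical trajectories stay in the interior of $Q_j$ up to time $t$. Its horizontal width $\ell_j$ satisfies $\ell_j\to0$ and $t\ell_j\to h_1w_j$.

Using local trivializations and a partition of unity, fix finitely many continuous functions $\psi_i\in E_n$ with $\sum_i|\psi_i|^2=1$. For $z$ in the fiber over $m$, set
\[
G(m):=\sum_i\psi_i\big(\Phi^{\wW}_t(z)\big)\overline{\psi_i(z)}.
\]
This is independent of $z$, satisfies $|G|\le1$, and has integral $\sum_i\langle U_t\psi_i,\psi_i\rangle$. It suffices to show that this integral does not tend to zero.

Let $m$ lie on the left boundary $\partial_j$ of $Q_j'$, and let $0\le s\le\ell_j$. Since $\wZ=-\wX$, Lemma \ref{lem:weyl} gives $\Phi^{\wW}_t\Phi^{\wX}_s(z)=\Phi^{\wR}_{\kappa st}\Phi^{\wX}_s\Phi^{\wW}_t(z)$. The $\psi_i$ are uniformly continuous and $\ell_j\to0$, so
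\[
G(\phi^X_s(m))=e^{2\pi in\kappa st}\,G(m)+o(1).
\]
Writing $G_j$ for the mean of $G$ along $\partial_j$, we deduce
\[
\int_{Q_j'}G\,d\eta=h_jw_j\,G_j\int_0^1e^{2\pi in\kappa h_1w_ju}\,du+o(1).
\]
By Lemma \ref{lem:model}, the integral over $u$ vanishes for $j\ge2$ and is a nonzero constant for $j=1$.

It remains to check that $|G_1|\to1$. For $m\in\partial_1$, the vertical segment of length $t$ from $m$ returns to $m$ after a horizontal correction of length $o(e^{-\tau})$. Together with the closed leaf $\partial_1$, these two segments bound a triangle of area $o(1)$ in $Q_1$. So $G(m)=e^{2\pi in(ct+\chi)}+o(1)$, where $\chi\in\R/\Z$ is the holonomy of the connection along $\partial_1$. As $\chi$ does not depend on $m$, we get $|G_1|\to1$.
\end{proof}

\begin{question}
On an arbitrary translation surface of genus at least two, does relative mixing fail in almost every direction?
\end{question}

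\end{document}
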